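\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\T}{\mathfrak T}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Ym}{Y^{\min}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{PBW theorem for affine super Yangians of basic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The PBW theorem for a Yangian says that its defining relations deform the enveloping algebra of a current algebra without making it smaller. For Drinfeld's Yangians of simple Lie algebras \cite{Dr}, a proof was given by Levendorskii \cite{Le1}. In finite super type there are corresponding results for $\fsl(m|n)$ \cite{Gow,Ts} and for the orthosymplectic series \cite{MR,FT}. The Yangian of $D(2,1;\alpha)$ is studied in \cite{LZ}.

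In affine type the classical algebra has an infinite-dimensional centre, and one must show that all of it survives quantization. Guay did this in type $A$ \cite{Guay}. Guay, Regelskis and Wendlandt \cite{GRW}, and Yang and Zhao \cite{YZ}, treated the simply laced types. Ueda defined the affine super Yangian of $\fsl(m|n)$ for $m,n\ge2$, $m\ne n$ \cite{Ueda}. Volkov and Stukopin proved its PBW theorem at equal parameters, for the distinguished Dynkin diagram \cite{VS}. Their proof depends on the evaluation homomorphism of type $A$. In the trigonometric setting, Negu\c t and Tsymbaliuk obtained shuffle realizations of halves of quantum toroidal superalgebras of classical types, apart from certain special diagrams \cite{NT}.

Here the theorem of \cite{VS} is extended to all basic classical Lie superalgebras $\g$ of rank at least two, other than $A(1,1)$, and to all Dynkin diagrams of the untwisted affinization $\hg$. We prove that
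\[
\gr Y(\hg)\cong U\bigl(\operatorname{uce}(\g\otimes\C[z^{\pm1},u])\bigr)
\]
and that $Y(\hg)$ does not depend on the diagram. This covers the orthosymplectic series, $D(2,1;\alpha)$, $G(3)$ and $F(4)$, as well as the non-simply laced Lie algebras. The Killing form is allowed to vanish. Twisted affine superalgebras and the second parameter of type $A$ are not treated.

The proof uses neither a coproduct nor an evaluation map. We lift the vector fields $z^k\partial_u$ to derivations of the Yangian. They lower the current degree and have no common invariants of positive degree, so a failure of the PBW theorem would already occur in degree zero. We exclude such a failure by constructing highest weight modules for one convenient diagram.

Section~\ref{sec:cl} identifies the classical limit and gives the canonical surjection \eqref{eq:Phi}. Section~\ref{sec:mod} constructs the modules and shows that generators of degrees zero and one suffice to present the Yangian. Section~\ref{sec:der} constructs the odd reflections and the derivations, and ends with the proof of injectivity. The convenient diagrams are listed in Appendix~\ref{app}.

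\section{Notation and statement}

Let $\g$ be a simple Lie algebra other than $\fsl_2$, or one of
\begin{equation}\label{eq:list}
\begin{gathered}
\fsl(m|n)\quad(m\ge n\ge1,\ (m,n)\ne(1,1),(2,2)),\\
\osp(M|2n)\quad(M,n\ge1,\ (M,n)\ne(1,1)),\\
D(2,1;\alpha),\qquad G(3),\qquad F(4).
\end{gathered}
\end{equation}
Fix a Cartan subalgebra $\dot\h$ and a nonzero even invariant supersymmetric form on $\g$. For a commutative algebra $A$, put $\g_A=(\g\otimes A)\oplus\Omega^1_A/dA$, where the second summand is central and
\[
[Xf,X'g]=[X,X']fg+(X,X')\,\overline{g\,df}.
\]
This is the universal central extension of $\g\otimes A$ \cite[Theorem~4.7]{IK}; see \cite{Kas} for Lie algebras and also \cite{CS} for $\fsl(n|n)$. We apply universality only to extensions with even kernel. Set
\[
\hg=\g_{\C[z^{\pm1}]},\qquad \T=\g_{\C[z^{\pm1},u]}=\bigoplus_{r\ge0}\T_r,
\]
graded by the current degree $\deg u=1$, $\deg z=0$. Thus $\T_0=\hg$. The summand $\Omega^1/dA$ of $\T$ has the basis
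\[
c=\overline{z^{-1}dz},\qquad \kappa_{k,r}=\overline{z^{k-1}u^rdz}\quad(k\in\Z,\ r\ge1).
\]
Put $\h=\dot\h\oplus\C c$. We write $cu=\kappa_{0,1}$, so that $hu\in\T_1$ is defined for all $h\in\h$.

Let $Q$ be the root lattice of $\hg$ and $\delta$ the null root. For $\fsl(n|n)$, roots are taken relative to $\mathfrak{gl}(n|n)$. A \emph{base} $\Pi=\{\alpha_i\}_{i\in I}$ is a simple system obtained from the distinguished one by odd reflections. Put $a_{ij}=(\alpha_i,\alpha_j)$ and $Q_+=\sum\Z_{\ge0}\alpha_i$. Distinct nodes are \emph{adjacent} if $a_{ij}\ne0$. A node is even, isotropic, or \emph{black} (odd with $a_{ii}\ne0$). The odd reflection at an isotropic node $i$ negates $\alpha_i$, adds $\alpha_i$ to the adjacent simple roots, and fixes the others.

Choose Chevalley generators with $[e_i,f_j]=\delta_{ij}h_i$ and $\alpha_j(h_i)=a_{ij}$. They satisfy the \emph{Serre relations}
\begin{equation}\label{eq:serre}
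[e_j,e_k]=0\quad(a_{jk}=0),\qquad
(\ad e_j)^{1-2a_{jk}/a_{jj}}e_k=0\quad(a_{jj}\ne0,\ k\ne j),
\end{equation}
and the same relations for the $f_i$. These are not always defining relations of $\hg$. We use the following standard facts \cite{Kac,Ya,Zh}.
\begin{enumerate}[(R1)]
\item The diagram is connected and $|I|\ge3$. The $e_i,f_i$ generate $\hg$, the $h_i$ form a basis of $\h$, and $\delta$ involves every simple root.
\item Real root spaces are one-dimensional. The kernel of $Q\otimes\C\to\h^*$ is spanned by $\delta$ and, for $\fsl(n|n)$, the supertrace. Hence real roots are nonzero on $\h$, and any two simple roots are independent on $\h$. If $\g\ne\fsl(n|n)$, every proper subset of $\Pi$ is independent on $\h$.
\item A pair $J$ of adjacent nodes generates a subalgebra $\g_J$ of type $A_2$, $B_2$, $G_2$, $\fsl(2|1)$, $\osp(3|2)$ or $\osp(1|4)$. It is defined by the Chevalley and Serre relations. If $j$ is black and $k$ is adjacent to $j$, then $a_{jk}=-a_{jj}$.
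\end{enumerate}

Write $\{x,y\}=xy+(-1)^{|x||y|}yx$, and put
\[
s_a(v)=\frac{v+a/2}{v-a/2},\qquad
\varphi_{ij}=\begin{cases}s_{2a_{ii}}\,s_{-a_{ii}},&i=j\text{ black},\\ s_{a_{ij}},&\text{otherwise}.\end{cases}
\]
The factor at a black node is the one that occurs in the Yangian of $\osp(1|2n)$ \cite{MR}. We normalize $\hbar=1$.

\begin{definition}
The affine super Yangian $Y=Y(\hg,\Pi)$ has even generators $h_{i,r}$ and generators $x^\pm_{i,r}$ of the parity of $\alpha_i$, where $i\in I$ and $r\ge0$. Put $h_i(v)=1+\sum_rh_{i,r}v^{-r-1}$, and define $x_j^\pm[p]$ linearly in $p\in\C[t]$ by $x_j^\pm[t^s]=x^\pm_{j,s}$. The relations are
\begin{gather}
[h_{i,r},h_{j,s}]=0,\qquad[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\label{Y1}\\
h_i(v)\,x_j^\pm[p]=x_j^\pm[\varphi_{ij}(v-t)^{\pm1}p]\,h_i(v),\label{Y2}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12a_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\},\label{Y3}\\
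x^+_{i,0},\,x^-_{i,0},\,h_{i,0}\text{ satisfy the relations of }e_i,f_i,h_i\text{ in }\hg.\label{Y4}
\end{gather}
Here \eqref{Y2} is expanded in $v^{-1}$, and \eqref{Y3} is omitted when $i=j$ is black. The filtration $F_\bullet Y$ gives $x^\pm_{i,r}$ and $h_{i,r}$ degree $r$.
\end{definition}

When $\varphi_{ij}=s_{a_{ij}}$, relation \eqref{Y2} amounts to the usual relations $[h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s}$ and
\[
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12a_{ij}\{h_{i,r},x^\pm_{j,s}\}.
\]

\begin{theorem}[PBW theorem]\label{thm}
Let $\g$ be a simple Lie algebra other than $\fsl_2$ or a superalgebra in \eqref{eq:list}, and let $\Pi$ be any base of $\hg$.
\begin{enumerate}[(i)]
\item There is an isomorphism of graded superalgebras $U(\T)\to\gr_FY$ sending $e_iu^r$ and $f_iu^r$ to the symbols of $x^+_{i,r}$ and $x^-_{i,r}$.
\item Fix a totally ordered basis of $\T$, homogeneous in parity and current degree, and lift each element of degree $r$ to $F_rY$. The ordered monomials in the lifts, with odd elements occurring at most once, form a basis of $Y$.
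\item Up to filtered isomorphism, $Y$ does not depend on $\Pi$.
\end{enumerate}
\end{theorem}

For $\fsl(m|n)$ with $m,n\ge2$, $m\ne n$, and the distinguished base, $Y$ is Ueda's algebra $Y_{1/2,1/2}$. Indeed, both have the presentation \eqref{M1}--\eqref{M4} below, by Proposition~\ref{prop:min} and \cite[Theorem~1.1 and Proposition~2.4]{Ueda}. So Theorem~\ref{thm} contains the main theorem of \cite{VS}. Likewise, \cite[Theorem~2.13]{GNW} identifies $Y$ with the usual affine Yangian when $\g$ is a Lie algebra. For $\fsl_2$ part (i) is false, since \eqref{Y3} would force $\kappa_{1,1}=0$.

\section{The classical presentation}\label{sec:cl}

Following \cite{Le2,GNW,Ueda}, let $\Ym$ be generated by $U(\hg)$, even elements $T(h)$ linear in $h\in\h$, and elements $X_i^\pm$, subject to
\begin{gather}
[h',T(h)]=0,\quad[T(h),e_i]=\alpha_i(h)X_i^+,\quad[T(h),f_i]=-\alpha_i(h)X_i^-,\label{M1}\\
[X_i^+,f_j]=[e_i,X_j^-]=\delta_{ij}\bigl(T(h_i)+\tfrac12h_i^2\bigr),\label{M2}\\
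\begin{aligned}
{}[X_i^+,e_j]-[e_i,X_j^+]&=\tfrac12a_{ij}\{e_i,e_j\},\\
[X_i^-,f_j]-[f_i,X_j^-]&=-\tfrac12a_{ij}\{f_i,f_j\},
\end{aligned}\label{M3}\\
[T(h),T(h')]=0.\label{M4}
\end{gather}
Filter $\Ym$ by giving $T(h)$ and $X_i^\pm$ degree one. For black $i=j$, relation \eqref{M3} reads $0=0$. Since $\log\varphi_{ij}(v)=a_{ij}v^{-1}+O(v^{-3})$, relation \eqref{Y2} gives
\[
[h_{i,1}-\tfrac12h_{i,0}^2,x^\pm_{j,r}]=\pm a_{ij}x^\pm_{j,r+1}.
\]
Hence $T(h_i)\mapsto h_{i,1}-\frac12h_{i,0}^2$, $X_i^\pm\mapsto x^\pm_{i,1}$ defines a homomorphism $\iota:\Ym\to Y$ with $\iota(F_r\Ym)=F_rY$.

Let $\s$ be the graded Lie superalgebra generated by $\hg$, $T(h)$ and $X_i^\pm$, subject to \eqref{M1}--\eqref{M4} with $h_i^2$ and the anticommutators deleted. There is a canonical surjection $U(\s)\to\gr\Ym$. There is also a homomorphism
\[
\rho:\s\to\T,\qquad T(h)\mapsto hu,\quad X_i^+\mapsto e_iu,\quad X_i^-\mapsto f_iu.
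\]
Replacing $\hg$ by $\g_J$ for an adjacent pair $J$ defines $\Ym_J$, $\s_J$ and $\rho_J:\s_J\to\g_J[u]$.

\subsection{Adapted bases}
Call a non-isotropic root $\gamma$ \emph{accessible} if it is a simple root $\alpha_j$ or a sum $\alpha_i+\alpha_j$ of two isotropic simple roots. Put $e_\gamma=e_j$ or $e_\gamma=[e_i,e_j]$ accordingly, and define $f_\gamma$ in the same way.

\begin{definition}
The base $\Pi$ is \emph{adapted} if there is a set $\Gamma$ of accessible roots such that $\delta=\sum_{\gamma\in\Gamma}m_\gamma\gamma$ with all $m_\gamma>0$, and all ratios $(\gamma,\gamma)/(\gamma',\gamma')$ with $\gamma,\gamma'\in\Gamma$ are positive.
\end{definition}

\begin{lemma}\label{lem:adapted}
Some base of $\hg$ is adapted. If $|I|=3$, every base whose diagram is a triangle is adapted.
\end{lemma}

This is checked in Appendix~\ref{app}.

\begin{lemma}\label{lem:zero}
Let $\Pi$ be adapted. Let $\mathfrak l$ be a Lie superalgebra generated by $\h$ and elements $e_i,f_i$ satisfying the Chevalley relations. Let $N$ be an $\mathfrak l$-module graded by $Q_+$ or by $-Q_+$, with $\h$ acting on $N_\mu$ by $\mu$. If $e_\gamma,f_\gamma$ act locally nilpotently for all $\gamma\in\Gamma$, then $\mathfrak l$ acts by zero.
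\end{lemma}

\begin{proof}
Assume the degrees lie in $Q_+$. The elements $e_\gamma,f_\gamma$, or their squares if $\gamma$ is odd, generate a copy of $\fsl_2$. So if $N_\mu\ne0$, then $n_\gamma=2(\mu,\gamma)/(\gamma,\gamma)$ is an integer and $N_{\mu-n_\gamma\gamma}\ne0$.

Suppose some such $\mu$ is not orthogonal to $\Gamma$, and choose one of least height. Since $(\mu,\delta)=0$, a positive combination of the $n_\gamma$ vanishes. Thus some $n_\gamma$ is positive, and $\mu-n_\gamma\gamma$ contradicts minimality. Therefore $[e_\gamma,f_\gamma]$ annihilates $N$. The ideal it generates contains $e_j,f_j,h_j$ for some $j$, and then all generators because the diagram is connected.
\end{proof}

\subsection{Current degree one}
The $\hg$-module $M=\s_1$ is defined by the classical forms of \eqref{M1}--\eqref{M3}. It is $Q$-graded and generated by $T(\h)$. A \emph{marked word} is a Lie word in the $e_i$ in which one letter $e_i$ is replaced by $X_i^+$. Let $M^+$ be the span of the marked words, and define $M^-$ similarly. By \eqref{M1} and \eqref{M2}, $M^-\oplus T(\h)\oplus M^+$ is a submodule, so it equals $M$. As $\rho$ is injective on $T(\h)$, the kernel $N$ of $\rho|_M$ is the direct sum of the submodules $N^\pm=N\cap M^\pm$. We give the arguments for the plus sign only.

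\begin{lemma}\label{lem:low}
If $\mu\in Q_+$ has height at most three, then $N_{\pm\mu}=0$, except possibly when $|I|=3$, the diagram is a triangle, and $\mu=\sum_i\alpha_i$.
\end{lemma}

\begin{proof}
Suppose that $\mu(h)=1$ for some $h\in\h$, and that marked words of weight $\mu$ do not depend on the position of the mark. Then the marked version of a word $w$ is $w'=[T(h),w]$. Thus $M_\mu=[T(h),\hg_\mu]$, on which $\rho$ is injective. By \eqref{M3} and (R2), this settles heights one and two.

Let $\mu=\alpha_i+\alpha_j+\alpha_k$. If $\mu$ vanishes on $\h$, there are two cases by (R2). Either $\mu=\delta$, which is the excluded case because $\dim\hg_\delta\ge2$. Or $\g=\fsl(3|3)$ and the three nodes are pairwise non-adjacent, in which case all marked words vanish. Otherwise it suffices to prove that the element
\[
\tau_{ijk}=[[e_i,e_j]',e_k]-[[e_i,e_j],X_k^+]\in N_\mu
\]
is zero. We suppress Koszul signs in this paragraph and the next. Put $w_k=[[e_i,e_j],e_k]$ and define $w_i,w_j$ cyclically. Marking $e_k$ in the Jacobi identity $w_i+w_j+w_k=0$ shows that $\tau_{ijk}$ is the cyclic sum of $[[e_i,e_j]',e_k]$. Hence $\tau$ is totally skew-symmetric. It vanishes if two of the three letters commute, because then their marked bracket vanishes too. It remains to consider triangles and repeated black nodes.

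Let $i,j,k$ form a triangle, with $|I|\ge4$. Then $\g$ is not of type $A$, so the three roots are independent on $\h$ and $\dim\hg_\mu\le1$. There is therefore a relation $\sum c_lw_l=0$ with $c_i,c_j,c_k$ not all equal. If $\mu(h)=0$, then $[T(h),w_l]=-\alpha_l(h)\tau_{ijk}$. Choosing such an $h$ with $\sum c_l\alpha_l(h)\ne0$ gives $\tau_{ijk}=0$.

Finally, let $j$ be black and $k$ adjacent to $j$. Put $E=\ad e_j$ and $E'=\ad X_j^+$. Then
\[
E^3e_k=0,\quad E'e_k=EX_k^+,\quad \tau_{jjj}=-3E^2X_j^+,\quad \tau_{jjk}=\pm(E'E-EE')e_k.
\]
Apply $\ad T(h)$ to the first identity, with $(\alpha_j(h),\alpha_k(h))=(0,1)$ and then $(1,0)$. This gives $E^2E'e_k=E^3X_k^+=0$ and $(E'E^2+EE'E)e_k=0$. Consequently
\[
\tfrac13[\tau_{jjj},e_k]\pm[e_j,\tau_{jjk}]=0.
\]
Both $\tau_{jjj}$ and $\tau_{jjk}$ commute with every $f_l$, since $N$ vanishes in height two. Applying $\ad f_k$ gives $a_{jk}\tau_{jjj}=0$. Applying $\ad f_j$ then gives $(2a_{jj}+a_{jk})\tau_{jjk}=0$. Both coefficients are nonzero by (R3).
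\end{proof}

\begin{lemma}\label{lem:N}
The module $N$ is trivial. The corresponding module for $\s_J$ is zero.
\end{lemma}

\begin{proof}
We first show that $e_\gamma$ acts locally nilpotently on $M$ for every accessible $\gamma$. It does so on $\hg$, so it suffices to consider $T(h)$. If $\gamma=\alpha_j$, then $M_{3\alpha_j}=0$ by Lemma~\ref{lem:low}. If $\gamma=\alpha_i+\alpha_j$, then $M_{\alpha_i+2\alpha_j}=0$ by the same lemma, and $(\ad e_\gamma)^2T(h)$ is a multiple of
\[
[e_\gamma,[e_i,X_j^+]]=[e_i,[e_j,[e_i,X_j^+]]]=0.
\]
The same applies to $f_\gamma$. For adapted $\Pi$, Lemma~\ref{lem:zero} now shows that $N^\pm$ are trivial.

In general, use induction on the number of odd reflections needed to reach an adapted base. Let $\Pi$ be non-adapted, and let $\Pi'=\{\alpha_j'\}$ be its reflection at $i$. By Lemma~\ref{lem:adapted}, Lemma~\ref{lem:low} has no exception for $\Pi$. Let $e_j',f_j'$ be Chevalley generators for $\Pi'$. Define $X_j'^{\pm}\in M$ by \eqref{M1}, using one $h$ with $\alpha_j'(h)=1$.

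Each defining relation of $M(\Pi')$ evaluates to an element of $N$ of weight $0$, $\pm\alpha_j'$, $\alpha_j'-\alpha_k'$ or $\pm(\alpha_j'+\alpha_k')$. Lemma~\ref{lem:low} shows that it vanishes, except for the weights $\pm(\alpha_j'+\alpha_k')$ with $j,k$ both adjacent to $i$. In that case we may take $e_j'=[e_i,e_j]$ and $X_j'^+=[e_i,X_j^+]$, and similarly for $k$. Since $(\ad e_i)^2=0$,
\[
[X_j'^+,e_k']-[e_j',X_k'^+]=\bigl[e_i,\,[X_j^+,e_k']-[e_j,X_k'^+]\bigr].
\]
The inner difference lies in $N$ and has height three, so it is zero. Thus $M$ is a quotient of $M(\Pi')$, compatibly with $\rho$, and $N$ is a quotient of $N(\Pi')$. This completes the induction.

Lemma~\ref{lem:low}, the local nilpotency, and the reflection argument also apply to $\s_J$. In types $A_2$ and $\fsl(2|1)$ there are no roots of height three. So $M^\pm$ vanish from height three on, and $N=0$. In the other types the Weyl group contains $-1$ and is generated by reflections in non-isotropic simple roots of $J$ or of its odd reflection. It therefore preserves the weights of $N^+$ and of $N^-$, which forces $N=0$.
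\end{proof}

\subsection{Higher current degrees}
The recursion at the start of the next proof, and its use for non-proportional roots, are taken from \cite{VS}.

\begin{proposition}\label{prop:cl}
The maps $\rho$ and $\rho_J$ are isomorphisms.
\end{proposition}

\begin{proof}
We treat $\rho$; the proof for $\rho_J$ is the same, with $A=\C[u]$. In this proof weights are regarded as functionals on $\h$. Let $x$ be a real root vector of weight $\beta$. By Lemma~\ref{lem:N}, $[T(h),x]=0$ whenever $\beta(h)=0$. Put $x[r]=(\ad T(h_*))^rx$, where $\beta(h_*)=1$. By \eqref{M4},
\[
[T(h),x[r]]=\beta(h)\,x[r+1]\qquad(h\in\h),
\]
and $\rho(x[r])=xu^r$. We claim that real root vectors $x,y$ of weights $\beta,\gamma$ with $\beta+\gamma\ne0$ satisfy
\begin{equation}\label{eq:xy}
[x[r],y[s]]=[x,y][r+s].
\end{equation}
If $\beta,\gamma$ are independent, choose $h,h'$ dual to them. Both sides then equal $(\ad T(h))^r(\ad T(h'))^s[x,y]$.

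Now let $\beta,\gamma$ lie on a line $\ell$, and let $\mathfrak m\subset\g$ be the sum of the root spaces with weights outside $\ell$. Then $\mathfrak m+[\mathfrak m,\mathfrak m]$ is a noncentral ideal, so it equals $\g$. We may therefore write $y=[y',y'']$, where the weights $\gamma',\gamma''$ lie outside $\ell$. The pairs $(\gamma',\gamma'')$, $(\beta,\gamma')$ and $(\beta,\gamma'')$ are independent. So are $(\beta+\gamma',\gamma'')$ and $(\gamma',\beta+\gamma'')$, because $0\ne\beta+\gamma\in\ell$. Thus $y[s]=[y'[s],y'']$, and the Jacobi identity reduces \eqref{eq:xy} to the independent case.

Let $R$ be the span of all $x[r]$. Let $R_0$ be the span of the elements $w=[x[r],y[s]]$ with $x,y$ of opposite weights $\pm\beta$. By \eqref{eq:xy}, $[w,y'[q]]\in R$ if the weight of $y'$ is not on the line $\C\beta$. Writing the remaining root vectors as brackets, as above, gives $[R_0,R]\subset R$. Hence $R+R_0$ is a subalgebra. It contains the generators, so it equals $\s$.

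The surjection $\s\to\g\otimes\C[z^{\pm1},u]$ is injective on $R$. Its kernel therefore lies in the even space $R_0$ and commutes with $R$. So $\s$ is a perfect central extension. Universality gives a homomorphism $\T\to\s$ that is right inverse to $\rho$, and it is surjective because $\s$ is perfect.
\end{proof}

We obtain a surjection
\begin{equation}\label{eq:Phi}
\Phi:U(\T)\longrightarrow\gr_FY
\end{equation}
with the values stated in Theorem~\ref{thm}, and surjections $U(\g_J[u])\to\gr\Ym_J$.

\section{Highest weight modules}\label{sec:mod}

\subsection{The shuffle map}
This subsection uses the familiar link between highest weight modules and Feigin--Odesskii shuffle algebras; compare \cite{En,YZ,NT}. It applies to the node set $I$ and to any adjacent pair $J$.

Let $P$ be the algebra defined by \eqref{Y1} and \eqref{Y2} alone. It is spanned by monomials ordered as $x^-$, $h$, $x^+$. It has an anti-involution $\omega$, with $\omega(ab)=\omega(b)\omega(a)$, which fixes $h_{i,r}$ and exchanges $x^+_{i,r}$ with $x^-_{i,r}$.

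Let $\mathcal F$ be the free algebra on the $x^-_{i,r}$. Identify the span of the words with nodes $(i_1,\dots,i_n)$ with $\C[t_1,\dots,t_n]$. Given series $\psi_i(v)=1+\sum_r\psi_{i,r}v^{-r-1}$, let $x^-_{i,r}$ act on $\mathcal F$ by left multiplication, and put
\begin{align*}
h_j(v)\,q&=\psi_j(v)\prod_b\varphi_{j,i_b}(v-t_b)^{-1}\,q,\\
x_j^+[p]\,q&=\sum_{a:\,i_a=j}\pm[t_a^{-1}]\Bigl(p(t_a)\psi_j(t_a)\prod_{b>a}\varphi_{j,i_b}(t_a-t_b)^{-1}\,q\Bigr).
\end{align*}
In the second formula the $a$-th letter is deleted. The sign is the Koszul sign for passing the first $a-1$ letters, and $[t_a^{-1}]$ extracts a coefficient of the expansion at $t_a=\infty$. The term $a=1$ gives \eqref{Y1}. Deleting the $a$-th letter multiplies the factor by which $h_i(v)$ acts by $\varphi_{ij}(v-t_a)$, which gives \eqref{Y2}. So $\mathcal F$ is a $P$-module.

Let $\langle a\rangle$ be the constant term of $a\cdot1$ for $a\in P$. On ordered monomials one sees that $\langle\omega(a)\rangle=\langle a\rangle$. Hence $(a\cdot1,b\cdot1)=\langle\omega(a)b\rangle$ is a symmetric contravariant form on $\mathcal F$. Let $V_\psi\ne0$ be the quotient by its radical. The annihilator of $V_\psi$ is stable under $\omega$.

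Choose rational functions with $\zeta_{ij}(v)/\zeta_{ji}(-v)=\varphi_{ij}(v)^{-1}$. For variables $v_1,\dots,v_n$ attached to nodes $j_1,\dots,j_n$, put
\[
\pi(q)=\sum_{\sigma\in\mathfrak S_n:\ j_{\sigma(a)}=i_a}\pm\,q(v_{\sigma(1)},\dots,v_{\sigma(n)})\prod_{a<b}\zeta_{i_ai_b}(v_{\sigma(a)}-v_{\sigma(b)}),
\]
with Koszul signs. The map $\pi$ takes products to shuffle products, so $\ker\pi$ is a two-sided ideal of $\mathcal F$. The quotient $\pi(q)/\prod_{a<b}\zeta_{j_bj_a}(v_b-v_a)$ depends only on the $\varphi_{ij}$. Hence $\ker\pi$ does not depend on the choice of the $\zeta_{ij}$.

\begin{lemma}\label{lem:ker}
If $q\in\ker\pi$, then $q$ and $\omega(q)$ act by zero on $V_\psi$.
\end{lemma}

\begin{proof}
Iterating the formula for $x_j^+$ shows that $\langle x^+_{j_n,s_n}\cdots x^+_{j_1,s_1}q\rangle$ is the coefficient of $(v_1\cdots v_n)^{-1}$ in
\[
\frac{\pi(q)\prod_av_a^{s_a}\psi_{j_a}(v_a)}{\prod_{a<b}\zeta_{j_bj_a}(v_b-v_a)},
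\]
expanded for $|v_1|\gg\dots\gg|v_n|$. So the ideal $\ker\pi$ lies in the radical, and $qV_\psi=0$. Now apply $\omega$.
\end{proof}

We write $e_i,f_i$ also for $x^+_{i,0},x^-_{i,0}$.

\begin{lemma}\label{lem:serre}
The ideal $\ker\pi$ contains the relations \eqref{Y3} with the minus sign and the Serre relations \eqref{eq:serre} for the $f_i$.
\end{lemma}

\begin{proof}
The first assertion follows from $(v+a_{ij}/2)\zeta_{ij}(v)=(v-a_{ij}/2)\zeta_{ji}(-v)$. If $a_{jk}=0$, take $\zeta_{jk}=\zeta_{kj}=1$. In the remaining cases take $\zeta_{kj}=1$ and put $b=a_{jk}$. Translate the variables $t_1,t_2,\dots$ attached to $j$ so that $\zeta_{jk}$ becomes $(t-b)/t$.

Let $j$ be even, $\nu=a_{jj}/2$, and $\zeta_{jj}(v)=1-\nu/v$. Summing the residues of $\prod_l(1-\nu/(x-t_l))$ and of $x$ times this function gives
\begin{gather*}
\sum_{a=1}^n\prod_{l\ne a}\Bigl(1-\frac{\nu}{t_a-t_l}\Bigr)=n,\\
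\sum_{a=1}^nt_a\prod_{l\ne a}\Bigl(1-\frac{\nu}{t_a-t_l}\Bigr)=\sum_at_a-\nu\binom n2 .
\end{gather*}
By induction, $\pi((\ad f_j)^nf_k)=c_n/(t_1\cdots t_n)$, where $c_0=1$ and
\begin{align*}
c_n&=c_{n-1}\sum_a\Bigl((t_a-b)\prod_{l\ne a}\zeta_{jj}(t_a-t_l)-t_a\prod_{l\ne a}\zeta_{jj}(t_l-t_a)\Bigr)\\
&=-n\bigl(b+(n-1)\nu\bigr)c_{n-1}.
\end{align*}
This vanishes for $n=1-2a_{jk}/a_{jj}$.

Let $j$ be black. Rescale the variables so that $a_{jj}=2$ and $b=-2$, and take $\zeta_{jj}(v)=(v-2)/(v-1)$. With $g_a=1+2/t_a$, the four terms of $(\ad f_j)^3f_k$ contribute
\[
g_1g_2g_3-g_1g_2-g_1+1=\frac{2\bigl((t_1+2)(t_2+2)-t_2t_3\bigr)}{t_1t_2t_3}.
\]
We must show that the antisymmetrization $S$ of
\[
\bigl((t_1+2)(t_2+2)-t_2t_3\bigr)\prod_{a<l}\zeta_{jj}(t_a-t_l)
\]
is zero. It has at most simple poles, along $t_a=t_l+1$. At $(t_1,t_2,t_3)=(x+1,x,x-d)$, its residue multiplied by $-d(d+1)$ is
\begin{multline*}
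\bigl((d+5)x+6\bigr)(d-2)(d+1)-(5x+6-3d)(d-1)(d+2)\\
+\bigl((4-d)x+6-3d\bigr)d(d+3)=0.
\end{multline*}
So $S$ is an antisymmetric polynomial in three variables of degree at most two. Hence $S=0$.
\end{proof}

\subsection{Modules for an adapted base}
We also need some of the Serre relations of a reflected base.

\begin{lemma}\label{lem:fusion}
Let $\gamma=\alpha_i+\alpha_j$ be accessible, with $i,j$ isotropic, and let $\{\alpha'_k\}$ be the reflection of $\Pi$ at $i$. For $k\ne i$, put $f_k'=[f_i,f_k]$ if $k$ is adjacent to $i$, and $f_k'=f_k$ otherwise. Then for $k\ne i,j$,
\begin{equation}\label{eq:serre2}
(\ad f_\gamma)^{1-2(\gamma,\alpha_k')/(\gamma,\gamma)}f_k'\in\ker\pi .
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta_{ii}=\zeta_{ki}=1$ and $\zeta_{ik}=\varphi_{ik}^{-1}$. Denote the variables attached to $i$ by $x_a$ and the others by $t_b$. For $k$ adjacent to $i$,
\[
\pi(f_k')=\frac{-a_{ik}}{x-p},\qquad p=t-a_{ik}/2.
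\]
Let $w$ be a word in the $f_k'$. There are as many variables $x_a$ as points $p_b$. The function $\pi(w)$ is antisymmetric in the $x_a$. In each $x_a$ it vanishes at infinity and has at most simple poles, located at the $p_b$. Hence it equals $\det\bigl(1/(x_a-p_b)\bigr)$ times its iterated residue at $x_b=p_b$.

In each summand of $\pi(w)$, the variable $x$ of a letter has poles only at the points $p$ of that letter and of later letters. So a summand contributes to the residue only if $x_b$ and $t_b$ belong to the same letter for all $b$. The residue is therefore a constant, depending only on the weight, times $\pi'(w)$. Here $\pi'$ is the shuffle map for the letters $f_k'$, with
\[
\zeta_{kl}'(v)=\zeta_{kl}(v)\,\varphi_{il}(v-a_{ik}/2)^{-1}
\]
if $k$ is adjacent to $i$, and $\zeta'_{kl}=\zeta_{kl}$ otherwise. The corresponding functions $\varphi'_{kl}$ are $\varphi_{kl}\,s_{a_{ik}+a_{il}}$ if both $k$ and $l$ are adjacent to $i$, and $\varphi_{kl}$ otherwise.

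In particular, $f_j'=f_\gamma$ is even and $\varphi_{jj}'=s_{(\gamma,\gamma)}$. By the even case of the proof of Lemma~\ref{lem:serre}, it remains to check that $\varphi_{jk}'=s_{(\gamma,\alpha_k')}$. This is clear if $k$ is not adjacent to $i$. Otherwise put $a=a_{jk}$ and $b=a_{ij}+a_{ik}$. We need $s_as_b=s_{a+b}$, which holds if $ab(a+b)=0$.

Assume $ab\ne0$. In $\hg$ the vector $[e_i,[e_j,e_k]]$ is nonzero, since $\ad f_i$ sends it to $b[e_j,e_k]$. Its weight is not orthogonal to $\alpha_i$, so it spans a real root space. This space is killed by $\ad e_i$. Thus
\[
[e_\gamma,[e_i,e_k]]=[e_i,[e_j,[e_i,e_k]]]=0.
\]
The Chevalley generators for $\gamma$ and $\alpha_k'$ commute, so $a+b=(\gamma,\alpha_k')=0$.
\end{proof}

\begin{proposition}\label{prop:V}
If $\Pi$ is adapted, then every $V_\psi$ is a $Y$-module.
\end{proposition}

\begin{proof}
Only \eqref{Y4} remains to be checked. Let $\mathfrak l$ be defined by the Chevalley relations, the Serre relations, the relations \eqref{eq:serre2} for the non-simple $\gamma\in\Gamma$, and their images under $\omega$. It acts on $V_\psi$ by Lemmas~\ref{lem:ker}--\ref{lem:fusion}, and it maps onto $\hg$.

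For $\gamma\in\Gamma$, the operators $\ad e_\gamma$ and $\ad f_\gamma$ are locally nilpotent on $\mathfrak l$. For simple $\gamma$ this follows from \eqref{eq:serre}. For $\gamma=\alpha_i+\alpha_j$, test $\ad f_\gamma$ on the generators $e_i$, $f_i$, $f_k'$ and $\omega(f_k')$. If $k\ne i,j$, use \eqref{eq:serre2} for $f'_k$, and note that the weight of $[f_\gamma,\omega(f_k')]$ is not in $\pm Q_+$. If $k=j$, use the $\fsl_2$ relations. Finally, $[f_\gamma,e_i]\in\C f_j$, and $f_\gamma$ commutes with $f_i$ and $f_j$.

The kernel of $\mathfrak l\to\hg$ is the sum of two ideals, graded by $Q_+$ and $-Q_+$. By Lemma~\ref{lem:zero} they are central. Thus $\mathfrak l$ is a perfect central extension of $\g[z^{\pm1}]$. Its kernel is even, since it lies in the span of brackets of vectors of opposite $\h$-weights. Universality gives $\mathfrak l\cong\hg$.
\end{proof}

\subsection{Comparison of the two presentations}
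For $\g=\fsl(n|n)$, let $\mathfrak z\subset\hg$ be spanned by the central elements $Z_k=\mathrm{Id}\,z^k$ with $k\ne0$. Put $\mathfrak z=0$ in all other cases. We recall a standard consequence of the Shapovalov form.

\begin{lemma}\label{lem:faith}
Let $\mathfrak a=\mathfrak a^-\oplus\mathfrak a^0\oplus\mathfrak a^+$ be $\hg/\mathfrak z$ or $\g_J[u]$. No nonzero $y\in U(\mathfrak a)$ annihilates all irreducible graded highest weight modules $L(\lambda)$.
\end{lemma}

\begin{proof}
For $\g_J[u]$, use only basis elements whose current degree is at most a fixed bound, large enough for $y$. For generic $\lambda$, the form $\lambda([\cdot,\cdot])$ pairs opposite root spaces nondegenerately. The Shapovalov pairing of PBW monomials of lengths $k$ and $l$ has degree at most $\min(k,l)$ in $\lambda$. For $k=l$, its leading part is the induced pairing of supersymmetric powers. So the determinant in each weight is a nonzero polynomial.

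Write $y=\sum y_bm_b$, with $0\ne y_b\in U(\mathfrak a^-\oplus\mathfrak a^0)$ and distinct PBW monomials $m_b$ in $\mathfrak a^+$. Choose $m_b$ of least height. For generic $\lambda$ there is a weight vector $w\in L(\lambda)$ that $m_b$ sends to the highest vector $v_\lambda$ and that the other $m_{b'}$ kill. Then $yw=y_bv_\lambda\ne0$.
\end{proof}

\begin{proposition}\label{prop:min}
For every base, $\iota:\Ym\to Y$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $J$ be an adjacent pair. By (R3) and Lemmas~\ref{lem:ker} and~\ref{lem:serre}, $\Ym_J$ acts on the modules $V_\psi$ for $J$. We claim that these modules are jointly faithful.

Let $y\ne0$ have filtration degree $r$. Represent it by a polynomial of degree $r$ in the generators. The leading part defines a nonzero $\bar y\in U(\g_J[u])$. By Lemma~\ref{lem:faith}, there are words $\bar a,\bar b$ in the $e_iu^s,f_iu^s$ such that $\bar a\bar y\bar b$ has nonzero Harish-Chandra projection. Let $a,b$ be the corresponding words in the $x^\pm_{i,s}$. Modulo lower degrees, \eqref{Y2} reads $[h_{i,r},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,r+s}$. Hence that projection is the leading part of the polynomial $\langle ayb\rangle$ in the $\psi_{i,s}$, where $\deg\psi_{i,s}=s$. This proves the claim.

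Define elements of $\Ym$ by
\[
x^+_{i,r}=(\ad T(h))^re_i,\qquad x^-_{i,r}=(-\ad T(h))^rf_i,\qquad h_{i,r}=[x^+_{i,r},f_i],
\]
where $\alpha_i(h)=1$. They do not depend on $h$, by \eqref{M1} and \eqref{M4}. For $i\in J$ they come from elements of $\Ym_J$ that act on $V_\psi$ as the generators of $P$. By the claim, \eqref{Y1}--\eqref{Y3} hold whenever $i,j$ are equal or adjacent.

For non-adjacent $i\ne j$, the elements $e_i,f_i$ commute with $e_j,f_j$. Apply powers of $\ad T(h)$ and $\ad T(h')$, with $h,h'$ dual to $\alpha_i,\alpha_j$. It follows that all generators with index $i$ commute with all generators with index $j$. Thus $\iota$ has an inverse.
\end{proof}

\section{Derivations of the affine super Yangian}\label{sec:der}

\subsection{Lifts of current degree one}
Let $\{x_a\}$ be a basis of root vectors for the positive part of $\hg$. Let $\{x^a\}$ be the basis of the negative part with $(x_a,x^b)=\delta_{ab}$ for the standard affine form. For $\fsl(n|n)$, take these bases in $\widehat{\mathfrak{gl}}(n|n)$. Form the formal sum $\mathbf r=\sum x^a\otimes x_a$, and put $\vartheta(y)=y\cdot\mathbf r$ for $y\in\hg$. Invariance of the Casimir tensor gives
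\[
\vartheta(e_i)=h_i\otimes e_i,\qquad\vartheta(f_i)=-f_i\otimes h_i,\qquad\vartheta(\h)=0.
\]
Since the $e_i,f_i$ generate $\hg$, the $1$-cocycle $\vartheta$ takes values in the algebraic tensor product $\hg\otimes\hg$.

For $\xi\in\T_1$, let $\bar\xi\in\g[z^{\pm1}]$ be its coefficient of $u$, ignoring differential forms. Define a $\hg$-equivariant pairing with values in $U(\hg)$ by
\[
B(a\otimes a',\xi)=a\,[a',\bar\xi\,].
\]
The next presentation is a form of the $J$-presentation of \cite{GNW} that needs no completion.

\begin{proposition}\label{prop:sharp}
The algebra $Y$ is generated by $U(\hg)$ and elements $\xi^\sharp$, linear in $\xi\in\T_1$, with defining relations
\begin{gather}
[y,\xi^\sharp]=[y,\xi]^\sharp+\tfrac12B(\vartheta(y),\xi)\qquad(y\in\hg),\label{S1}\\
[(hu)^\sharp,(h'u)^\sharp]=0\qquad(h,h'\in\h).\label{S2}
\end{gather}
Here $T(h)=(hu)^\sharp$, $X_i^+=(e_iu)^\sharp+\frac12h_ie_i$ and $X_i^-=(f_iu)^\sharp$.
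\end{proposition}

\begin{proof}
Because $\vartheta$ is a cocycle, \eqref{S1} and the adjoint action on $U(\hg)$ make $\mathcal E=\T_1^\sharp\oplus U(\hg)$ a $\hg$-module. In this module,
\[
[e_i,\xi^\sharp]=[e_i,\xi]^\sharp+\tfrac12h_i[e_i,\bar\xi\,],\qquad
[f_i,\xi^\sharp]=[f_i,\xi]^\sharp-\tfrac12f_i[h_i,\bar\xi\,].
\]
For the stated $T(h)$ and $X_i^\pm$, these formulas give \eqref{M1} and
\begin{align*}
[e_i,X_j^-]&=([e_i,f_j]u)^\sharp+\tfrac12h_i[e_i,f_j],\\
[f_j,X_i^+]&=([f_j,e_i]u)^\sharp+\tfrac12h_i[f_j,e_i],\\
[e_i,X_j^+]&=([e_i,e_j]u)^\sharp+\tfrac12(h_i+h_j)[e_i,e_j]-\tfrac12a_{ij}e_ie_j,\\
[f_i,X_j^-]&=([f_i,f_j]u)^\sharp+\tfrac12a_{ij}f_if_j.
\end{align*}
Hence \eqref{M2} and \eqref{M3} hold as well.

Let $\mathcal E'$ be the $\hg$-module obtained from the adjoint module $U(\hg)$ by adjoining generators $T(h),X_i^\pm$ subject to \eqref{M1}--\eqref{M3}. We have just constructed a map $\mathcal E'\to\mathcal E$. It is the identity on $U(\hg)$ and induces $\rho:M\to\T_1$ on the quotients. By Proposition~\ref{prop:cl} it is an isomorphism. So \eqref{M1}--\eqref{M3} may be replaced by \eqref{S1} in the presentation of $\Ym=Y$.
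\end{proof}

Odd reflections of affine super Yangians of type $A$ were constructed in \cite{Bao,VS2}. Proposition~\ref{prop:sharp} gives them in every type.

\begin{proposition}\label{prop:refl}
If $\Pi'$ is an odd reflection of $\Pi$, there is a filtered isomorphism $Y(\hg,\Pi')\to Y(\hg,\Pi)$ that is the identity on $\hg$.
\end{proposition}

\begin{proof}
Reflection at $i$ replaces $\mathbf r$ by $\mathbf r-\mathbf t$, where $\mathbf t=f_i\otimes e_i+e_i\otimes f_i$. By equivariance of $B$, the elements $\xi^\flat=\xi^\sharp-\frac12B(\mathbf t,\xi)$ satisfy \eqref{S1} for $\Pi'$. Moreover,
\[
(hu)^\flat=T(h)+\tfrac12\alpha_i(h)(f_ie_i-e_if_i).
\]
If $\alpha_i(h)=0$, then $(hu)^\flat=T(h)$ commutes with $e_i$ and $f_i$, and hence with every $(h'u)^\flat$. Such $h$ form a hyperplane, so \eqref{S2} holds. Reflecting back gives the inverse.
\end{proof}

\subsection{The derivations}
The vector fields $z^k\partial_u$ act on $\T$ by Lie derivative. They kill $\hg$, and
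\begin{equation}\label{eq:Dk}
\begin{gathered}
z^k\partial_u(Xz^lu^r)=rXz^{k+l}u^{r-1},\\
z^k\partial_u\,\kappa_{l,r}=r\kappa_{k+l,r-1}\quad(r\ge2),\qquad z^k\partial_u\,\kappa_{l,1}=\delta_{k+l,0}\,c.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:D}
For every $k\in\Z$ there is a derivation $D_k$ of $Y$ with $D_k(\hg)=0$ and $D_k(\xi^\sharp)=z^k\partial_u\xi$.
\end{proposition}

\begin{proof}
Relation \eqref{S1} is preserved because $z^k\partial_u:\T_1\to\hg$ is $\hg$-linear. Relation \eqref{S2} with $h=c$ is preserved because $(cu)^\sharp$ commutes with $\hg$ and $c$ is central. It remains to show that, for $h,h'\in\dot\h$, the element
\[
[h'z^k,(hu)^\sharp]=k(h',h)\,\kappa_{k,1}^\sharp+\tfrac12B(\vartheta(h'z^k),hu)
\]
is symmetric in $h,h'$. The first term is symmetric. The second is obtained, up to a constant, by multiplying the two factors of the finite tensor $(1\otimes\ad h)\vartheta(h'z^k)$. Imaginary roots do not contribute to this tensor. If $\beta_a$ is the root of $x_a$, the tensor equals the formal sum
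\[
\sum_{\beta_a\text{ real}}\beta_a(h)\beta_a(h')\,\bigl(x^a\otimes z^kx_a-z^kx^a\otimes x_a\bigr),
\]
which is symmetric in $h,h'$.
\end{proof}

The derivation $D_0$ generates Drinfeld's shift automorphisms.

\begin{proposition}\label{prop:deg0}
The homomorphism $U(\hg)\to Y$ is injective.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:refl} and Lemma~\ref{lem:adapted}, we may assume that $\Pi$ is adapted. By Proposition~\ref{prop:V}, every $L(\lambda)$ is a $\hg$-subquotient of a $Y$-module. Lemma~\ref{lem:faith} shows that the kernel $K$ lies in $\mathfrak zU(\hg)$. This finishes the proof unless $\g=\fsl(n|n)$.

In that case let $e_i\in\g z^{k_i}$, and set $D(h_{i,r})=0$ and $D(x^\pm_{i,r})=\pm k_ix^\pm_{i,r+1}$. The derivation $D$ preserves \eqref{Y1}--\eqref{Y3}. To check \eqref{Y4}, enlarge the $\hg$-module $\T_1$ by the vector field $\xi_0=uz\partial_z$, with $\bar\xi_0=z\partial_z$. Formula \eqref{S1} still defines a module. So $y\mapsto-[y,\xi_0^\sharp]$ is a $1$-cocycle with values in $\mathcal E$. It sends $e_i,f_i,h_i$ to $k_iX_i^+,-k_iX_i^-,0$. Hence $D$ is a derivation of $Y$.

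On the image of $U(\hg)$, the composite $D_kD$ is induced by the derivation $L_k=z^{k+1}\partial_z$. Thus $K$ is stable under all $L_k$.

Suppose $K\ne0$, and let $q\ge1$ be maximal with $K\subset\mathfrak z^qU(\hg)$. Choose $y\in K$ with nonzero leading form $\bar y\in S^q(\mathfrak z)\otimes U(\hg/\mathfrak z)$. Put $Z_0=\mathrm{Id}$. Since $L_{-k}Z_l=lZ_{l-k}$,
\[
L_{-k}y\equiv kZ_0\,\frac{\partial\bar y}{\partial Z_k}\pmod{\mathfrak z^qU(\hg)}\qquad(k\ne0).
\]
The element $Z_0$ is not a zero divisor in $U(\hg/\mathfrak z)$, so the right side is nonzero for some $k$. This contradicts $L_{-k}y\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Injectivity.} The derivation $D_k$ lowers the filtration by one. The surjection \eqref{eq:Phi} intertwines $z^k\partial_u$ with $\gr D_k$, since it does so on generators. Hence $\ker\Phi$ is stable under every $z^k\partial_u$.

Suppose $\ker\Phi\ne0$, and take a nonzero homogeneous element of least current degree $r$. By Proposition~\ref{prop:deg0}, $r\ge1$. By minimality, this element is killed by every $z^k\partial_u$. So is its leading PBW symbol $p\in S(\T)$. Use the basis of $\T$ formed by $c$, the $\kappa_{l,s}$, and the $Xz^lu^s$ with $X$ in a basis of $\g$. Then
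\[
\sum_b(z^k\partial_ub)\,\frac{\partial p}{\partial b}=0\qquad(k\in\Z),
\]
where $b$ runs over the finitely many basis elements that occur in $p$.

First take $k$ large. By \eqref{eq:Dk}, $z^k\partial_ub=0$ if $b\in\hg$ or $b=\kappa_{l,1}$. The other $b$ are sent to nonzero multiples of distinct basis elements, none of which occurs in $p$. Hence $\partial p/\partial b=0$ for these $b$, and $p$ involves only $\hg$ and the $\kappa_{l,1}$. Now $k=-l$ gives $c\,\partial p/\partial\kappa_{l,1}=0$. Thus $p\in S(\hg)$, contrary to $r\ge1$. This proves (i).

\emph{The ordered basis.} By (i) and the PBW theorem for $\T$, the symbols of the ordered monomials of degree $r$ form a basis of $F_rY/F_{r-1}Y$. By induction, the ordered monomials of degree at most $r$ form a basis of $F_rY$. This proves (ii).

\emph{Change of base.} Any two bases are joined by odd reflections, so (iii) follows from Proposition~\ref{prop:refl}.
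\end{proof}

\appendix
\section{Explicit adapted bases}\label{app}

We prove Lemma~\ref{lem:adapted}. For a Lie algebra, take $\Gamma=\Pi$.

\subsection{The classical series}
Use the standard coordinates $\varepsilon_1,\dots,\varepsilon_m$ and $\eta_1,\dots,\eta_n$. For $\osp(M|2n)$, $m=\lfloor M/2\rfloor$ and the $\eta_a$ are the symplectic coordinates. Each shuffle of the two sequences defines a simple system of $\g$, and hence a base of $\hg$ after adjoining $\delta$ minus the highest root. Exchanging a neighbouring $\varepsilon$ and $\eta$ is an odd reflection.

For $\fsl(m|n)$ with $m\ge n$, take a shuffle that starts with $\varepsilon_1$ and has no two consecutive $\eta$'s. Let $\Gamma$ consist of the $\varepsilon_a-\varepsilon_{a+1}$ and $\delta+\varepsilon_m-\varepsilon_1$.

For $\osp(M|2n)$ with $m\le n$, take a shuffle that ends with $\eta_n$ and has no two consecutive $\varepsilon$'s. Let $\Gamma$ consist of $\delta-2\eta_1$, the $\eta_a-\eta_{a+1}$, and the simple root $2\eta_n$ ($M$ even) or $\eta_n$ ($M$ odd). If the shuffle starts with $\varepsilon_1$, then
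\[
\delta-2\eta_1=(\delta-\varepsilon_1-\eta_1)+(\varepsilon_1-\eta_1).
\]

For $\osp(M|2n)$ with $m>n$ and $M\ne4$, take a shuffle that starts and ends with an $\varepsilon$ and has no two consecutive $\eta$'s. Let $\Gamma$ consist of $\delta-\varepsilon_1-\varepsilon_2$ and the simple roots of $\mathfrak{so}(M)$. When the roots at the two ends are not in $\Pi$, they decompose as
\begin{align*}
\delta-\varepsilon_1-\varepsilon_2&=(\delta-\varepsilon_1-\eta_1)+(\eta_1-\varepsilon_2),\\
\varepsilon_{m-1}+\varepsilon_m&=(\varepsilon_{m-1}-\eta_n)+(\eta_n+\varepsilon_m)\qquad(M\text{ even}).
\end{align*}
The remaining case is $\osp(4|2)=D(2,1;1)$.

\subsection{The exceptional types}
Reflect the distinguished base at its odd node. In the coordinates of \cite{Kac}, with $\eta$ for the $\fsl_2$ coordinate of $G(3)$ and $F(4)$, the resulting roots $\alpha_0,\alpha_1,\dots$ are as follows.
\begin{align*}
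D(2,1;\alpha):\quad&\delta-\varepsilon_1-\varepsilon_2-\varepsilon_3,\quad-\varepsilon_1+\varepsilon_2+\varepsilon_3,\\
&\varepsilon_1+\varepsilon_2-\varepsilon_3,\quad\varepsilon_1-\varepsilon_2+\varepsilon_3;\\
G(3):\quad&\delta-\eta+\varepsilon_3,\quad-\eta-\varepsilon_3,\quad\eta-\varepsilon_2,\quad\varepsilon_2-\varepsilon_1;\\
F(4):\quad&\delta-\tfrac12(\eta+\varepsilon_1+\varepsilon_2+\varepsilon_3),\quad\tfrac12(-\eta+\varepsilon_1+\varepsilon_2+\varepsilon_3),\\
&\tfrac12(\eta-\varepsilon_1-\varepsilon_2+\varepsilon_3),\quad\varepsilon_2-\varepsilon_3,\quad\varepsilon_1-\varepsilon_2.
\end{align*}
For $G(3)$ we have $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. Take for $\Gamma$, respectively,
\begin{gather*}
\{\alpha_0+\alpha_1,\ \alpha_2+\alpha_3\},\qquad
\{\alpha_0+\alpha_2,\ \alpha_3,\ \alpha_1+\alpha_2\},\\
\{\alpha_0+\alpha_2,\ \alpha_4,\ \alpha_3,\ \alpha_1+\alpha_2\}.
\end{gather*}
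These are simple systems of types $A_1^{(1)}$, $G_2^{(1)}$ and $B_3^{(1)}$ with null root $\delta$.

\subsection{Triangular diagrams}
If $|I|=3$, triangles occur only for $\fsl_3$, $\fsl(2|1)\cong\osp(2|2)$ and $\osp(3|2)$. Every base of $\widehat{\fsl}(2|1)$ consists of an even root $\beta$ and two isotropic roots with sum $\delta-\beta$; take $\Gamma=\{\beta,\delta-\beta\}$. The only triangular base of $\widehat{\osp}(3|2)$ is $\{\delta-\varepsilon_1-\eta_1,\ \varepsilon_1-\eta_1,\ \eta_1\}$, which was shown above to be adapted. This proves Lemma~\ref{lem:adapted}.

\end{document}
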